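\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Multilinear matrix weights: a short proof]{A short proof of the multilinear matrix weighted Hunt--Muckenhoupt--Wheeden theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

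\begin{document}

\begin{abstract}
Kakaroumpas and Nieraeth characterized the tuples of matrix weights for which multilinear Calder\'on--Zygmund operators and the tensor product maximal operator are bounded. We give a short proof of their theorem for the full range of exponents. It uses neither reducing operators nor reverse H\"older inequalities: the weighted estimates follow from H\"older's inequality and one telescoping sum. The argument also improves the dependence on the weights. For the maximal operator it gives the sharp exponent $\max_j p_j'$, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Muckenhoupt's condition and its extensions}
Let $1<p<\infty$. By the work of Muckenhoupt \cite{Mu72} and of Hunt, Muckenhoupt, and Wheeden \cite{HMW73}, the maximal operator and the Hilbert transform are bounded on a weighted $L^p$ space exactly when the averaging operators over intervals are uniformly bounded on it. This principle has been carried in two directions. For matrix weights it was established for singular integrals by Nazarov, Treil, and Volberg \cite{TV97,NT96,Vo97}, and for a maximal operator by Christ and Goldberg \cite{CG01,Go03}; Bownik and Cruz-Uribe \cite{BC23} later recast that operator in terms of convex sets. For multilinear operators and scalar weights it is due to Lerner, Ombrosi, P\'erez, Torres, and Trujillo-Gonz\'alez \cite{LOPTT09}.

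Kakaroumpas and Nieraeth \cite{KN24} joined the two directions. Our purpose is to give a short, self-contained proof of their theorem.

\subsection{Main result}
Throughout, we fix exponents
\[
p_1,\ldots,p_m\in(1,\infty],\qquad \frac1p:=\sum_{j=1}^m\frac1{p_j}>0,
\]
and measurable, a.e.\ Hermitian positive definite maps $W_j:\R^d\to\C^{n_j\times n_j}$ with $W_j^{-1}\in L^{p_j'}_{\mathrm{loc}}$. We put $\W:=\bigotimes_jW_j$, which acts on $\bigotimes_j\C^{n_j}$. For a matrix weight $W$ we write $\|f\|_{L^q_W}:=\||Wf|\|_{L^q(\R^d)}$, and we abbreviate $L^{\vec p}_{\vec W}:=L^{p_1}_{W_1}\times\cdots\times L^{p_m}_{W_m}$.

With $\av f_Q$ the average of $f$ over a cube $Q$, we say that $\vec W\in A_{\vec p}$ if
\[
[\vec W]_{\vec p}:=\sup_Q\|T_Q\|_{L^{\vec p}_{\vec W}\to L^p_{\W}}<\infty,\qquad\text{where}\quad T_Q\vec f:=\ind_Q\bigotimes_{j=1}^m\av{f_j}_Q.
\]
An $m$-linear operator $T$ on scalar functions has a unique $m$-linear extension $\widetilde T$ to vector-valued functions such that, for scalar functions $h_j$ and vectors $u_j\in\C^{n_j}$,
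\[
\widetilde T(h_1u_1,\ldots,h_mu_m)=T(\vec h)\,u_1\otimes\cdots\otimes u_m.
\]

The maximal operator acts on measurable maps $F_j$ whose values are non-empty, closed, convex, complex symmetric subsets of $\C^{n_j}$. For such a map, $\|F\|_{L^q_W}$ is the $L^q$ norm of $|WF|(x):=\sup_{u\in F(x)}|W(x)u|$, and $\av F_Q$ is the set of averages over $Q$ of the measurable selections of $F$. Then $M^{\mc K}\vec F(x)$ is the closed convex hull of
\[
\big\{u_1\otimes\cdots\otimes u_m:\ Q\ni x,\ u_j\in\av{F_j}_Q\big\}.
\]
A vector-valued function $f$ is identified with $x\mapsto\{zf(x):|z|\le1\}$.

\begin{TheoremLetter}[{\cite[Theorem A]{KN24}}]\label{thm:A}
The following are equivalent:
\begin{enumerate}[(i)]
\item\label{it:1} $\widetilde T:L^{\vec p}_{\vec W}\to L^p_{\W}$ is bounded for every $m$-linear Calder\'on--Zygmund operator $T$;
\item\label{it:2} $M^{\mc K}:L^{\vec p}_{\vec W}\to L^p_{\W}$ is bounded;
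\item\label{it:3} $\vec W\in A_{\vec p}$.
\end{enumerate}
\end{TheoremLetter}

As in \cite{KN24}, kernels are only assumed to be Dini continuous. In \ref{it:2} one may take either vector-valued or set-valued inputs.

\subsection{Quantitative bounds}
We obtain the sufficiency of \ref{it:3} in the following form.

\begin{TheoremLetter}\label{thm:B}
Let $\vec W\in A_{\vec p}$, let $T$ be an $m$-linear Calder\'on--Zygmund operator, and set $\alpha:=\max_jp_j'$. Then
\[
\|M^{\mc K}\|_{L^{\vec p}_{\vec W}\to L^p_{\W}}\lesssim[\vec W]_{\vec p}^{\alpha},\qquad
\|\widetilde T\|_{L^{\vec p}_{\vec W}\to L^p_{\W}}\lesssim[\vec W]_{\vec p}^{\alpha+(p-1)^+}.
\]
\end{TheoremLetter}

The corresponding bounds in \cite[Theorems B and C]{KN24} have $1+\sum_jp_j'/p_j$ in place of $\alpha=1+\max_jp_j'/p_j$, and it is asked there whether the one for $M^{\mc K}$ can be improved. Our exponent for $M^{\mc K}$ is optimal, as it is already optimal for scalar weights \cite{LMS14,Ni19}. For $m=1$ the bound for $\widetilde T$ is that of \cite{NPTV17,CIM18}, which is sharp by \cite{DPTV24,JQWX26}.

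\subsection{Method and related work}
The proof in \cite{KN24}, to our knowledge the only previous one, constructs reducing operators for quasinorms, splits $A_{\vec p}$ into linear matrix conditions, derives scalar Muckenhoupt conditions from these, and applies the sharp reverse H\"older inequality. The maximal operator needs a further stopping time argument, and necessity goes through a notion of directional non-degeneracy.

We avoid all of these steps by working with the scalar kernels
\[
\kappa_j(x,y):=\|W_j(x)W_j(y)^{-1}\|,\qquad\text{which satisfy}\quad\kappa_j(x,y)\le\kappa_j(x,z)\kappa_j(z,y).
\]
By this inequality and H\"older's, each function $\kappa_j(x,\cdot)$ has a definite share of its norm on any half of a cube, uniformly in $x$. A telescoping sum turns this into a Carleson embedding that holds for all $x$ at once (Lemma~\ref{lem:carleson}). This is the main new step. The share may depend on the cube, which is what produces the sharp exponent. Necessity follows from the uniform boundedness principle, because the $T_Q$ are restrictions of Calder\'on--Zygmund operators with uniform constants.

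Several ideas are borrowed. Describing $A_p$ through the kernels $\kappa_j$ goes back to Roudenko \cite{Ro03}, and Proposition~\ref{prop:roudenko} is proved by other means in \cite{KN24}. The use of H\"older's inequality in Lemma~\ref{lem:share} is familiar from the scalar theory \cite{LMS14}. Lemma~\ref{lem:carleson} is in the spirit of Bellman function proofs of the Carleson embedding theorem; see \cite{CT15} for a matrix version of that theorem and \cite{BBDPW25} for a version with cube-dependent weights. Theorem~\ref{thm:domination} is a form of the convex body domination of \cite{NPTV17,KN24}. We prove it with the stopping time of Lerner and Ombrosi \cite{Le16,LO20}, and we follow Laukkarinen and Lorist \cite{LL26} in using an Auerbach basis instead of the John ellipsoid.

Besides textbook facts, we quote only the three lattice theorem and the unweighted endpoint estimate \eqref{eq:weak}.

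\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and records the standard tools.
\item Section~\ref{sec:muck} draws two consequences from the $A_{\vec p}$ condition.
\item Section~\ref{sec:sparse} contains the embedding and the weighted sparse bounds.
\item Section~\ref{sec:dom} dominates both operators with one stopping time.
\item Section~\ref{sec:proofs} proves Theorems~\ref{thm:A} and~\ref{thm:B}.
\item The Appendix, which is not needed for either theorem, recovers two refinements from \cite{KN24}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Cubes are half-open and parallel to the axes. We write $\ell(Q)$ for the side length of $Q$, $tQ$ for its concentric dilate, and $\mc D(Q)$ for its dyadic subcubes. The uncentered Hardy--Littlewood maximal operator over cubes is $M$. Implicit constants may depend on $d$, $m$, $\vec n$, $\vec p$, and on $T$ and the sparseness parameter $\eta$ when these occur. They never depend on the weights.

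After a change on a null set, $W_j(x)$ is positive definite for every $x$. Each $\kappa_j(x,\cdot)$ is then positive and lies in $L^{p_j'}_{\mathrm{loc}}$. Functions in $L^{p_j}_{W_j}$ are locally integrable by H\"older's inequality. We often use that $|\W(x)\bigotimes_ju_j|=\prod_j|W_j(x)u_j|$, and that $\|L\|\le\sum_l|Le_l|$ for a matrix $L$ and the standard basis $(e_l)$.

\subsection{Auerbach bases}

\begin{lemma}\label{lem:auerbach}
Let $1\le r<\infty$ and $f\in L^r(Q;\C^n)$. There are scalar functions $\varphi_k,\psi_k$ on $Q$ with $\|\varphi_k\|_{L^r(Q)}\le|Q|^{1/r}$ and $\|\psi_k\|_{L^{r'}(Q)}\le|Q|^{1/r'}$ such that
\[
f=\sum_{k=1}^n\varphi_k\av{\psi_kf}_Q\quad\text{a.e. on }Q.
\]
\end{lemma}

\begin{proof}
By Auerbach's lemma \cite[II.E.11]{Wo91}, a finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. Let $(\varphi_k)$ be such a basis for the span of the components of $f$ in $L^r(Q,\mathrm{d}x/|Q|)$. By the Hahn--Banach theorem, the functionals have the form $h\mapsto\av{\psi_kh}_Q$ with $\psi_k$ as stated. Now expand each component of $f$, adding zero functions if the span has dimension less than $n$.
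\end{proof}

\subsection{Sparse families}
A family $\mc S$ of cubes is \emph{$\eta$-sparse} if there are pairwise disjoint sets $G_Q\subseteq Q$ with $|G_Q|\ge\eta|Q|$. It is \emph{nested} if any two of its cubes are disjoint or one contains the other. The three lattice theorem \cite[Theorem 3.1]{LN19} says that the triples $3Q$ of the cubes in a dyadic lattice form a union of $3^d$ dyadic lattices, and hence of $3^d$ nested families.

For a finite nested family $\mc S$, let $\ch(Q)$ denote the maximal cubes of $\mc S$ strictly contained in $Q$, and set
\[
E_Q:=Q\setminus\bigcup_{R\in\ch(Q)}R.
\]
The sets $E_Q$ are pairwise disjoint. A standard splitting makes them large.

\begin{lemma}\label{lem:split}
For every integer $N\ge1$, a finite nested family $\mc S$ splits into $N$ subfamilies with the following property. If a locally finite measure $\mu$ satisfies $\sum_{R\in\mc S,\,R\subseteq Q}\mu(R)\le\frac N2\mu(Q)$ for all $Q\in\mc S$, then $\mu(E_Q)\ge\frac12\mu(Q)$, where $E_Q$ is formed within the subfamily containing $Q$.
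\end{lemma}

\begin{proof}
Sort the cubes by the number, modulo $N$, of cubes of $\mc S$ that contain them. Each point of $Q\setminus E_Q$ then lies in at least $N$ cubes $R\in\mc S$ with $R\subseteq Q$. Thus $N\mu(Q\setminus E_Q)\le\frac N2\mu(Q)$.
\end{proof}

If $\mc S$ is $\eta$-sparse, this applies to Lebesgue measure with $N=\lceil2/\eta\rceil$.

\subsection{Multilinear Calder\'on--Zygmund operators}
Let $\omega$ be an increasing, continuous, doubling function with $\omega(0)=0$ and $\int_0^1\omega(t)\frac{\mathrm{d}t}t<\infty$. On $(\R^d)^{m+1}$ put $\rho:=\sum_{k,l=0}^m|y_k-y_l|$. We consider kernels $K(y_0,\ldots,y_m)$, defined where $\rho>0$, that satisfy:
\begin{itemize}
\item \emph{Size:} $|K|\le C\rho^{-md}$;
\item \emph{Smoothness:} moving one variable $y_j$ by a distance $t\le\frac12\max_k|y_j-y_k|$ changes $K$ by at most $C\omega(t/\rho)\rho^{-md}$.
\end{itemize}
An $m$-linear operator $T$ is a \emph{Calder\'on--Zygmund operator} if it is bounded from $L^{q_1}\times\cdots\times L^{q_m}$ to $L^q$ for some $q_j\in[1,\infty)$ with $\frac1q=\sum_j\frac1{q_j}$, and if, for such a kernel and $h_j\in C_c^\infty$,
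\[
T\vec h(x)=\int_{(\R^d)^m}K(x,\vec y)\prod_jh_j(y_j)\dd\vec y,\qquad x\notin\bigcap_j\operatorname{supp}h_j.
\]
By \cite{GT02}, and \cite{LZ14} for Dini kernels, $T$ extends to $(L^1)^m$ with
\begin{equation}\label{eq:weak}
|\{|T\vec h|>\lambda\}|\lesssim\Big(\frac1\lambda\prod_j\|h_j\|_{L^1}\Big)^{1/m},\qquad\lambda>0.
\end{equation}
By approximation, the kernel representation then holds a.e.\ for compactly supported $h_j\in L^1$. Truncating one function at a time gives, for any cube $P$,
\begin{equation}\label{eq:tail}
T\vec h(x)-T(\vec h\ind_P)(x)=\int_{(\R^d)^m\setminus P^m}K(x,\vec y)\prod_jh_j(y_j)\dd\vec y\quad\text{for a.e. }x\in P.
\end{equation}

\section{The multilinear matrix Muckenhoupt condition}\label{sec:muck}

Define
\[
\Phi_Q(x):=\prod_{j=1}^m\|\kappa_j(x,\cdot)\|_{L^{p_j'}(Q)},\qquad B:=\sup_Q|Q|^{-m}\|\Phi_Q\|_{L^p(Q)}.
\]

\begin{proposition}\label{prop:roudenko}
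We have $B\lesssim[\vec W]_{\vec p}$.
\end{proposition}

\begin{proof}
Fix $Q$ and apply Lemma~\ref{lem:auerbach} with $r=p_j'$ to $W_j^{-1}$, viewed as a function with values in $\C^{n_j^2}$. Let $\mc F_j$ be the list of the $n_j^3$ functions $\ind_Q\psi_kW_j^{-1}e_l$. Each has norm at most $|Q|^{1/p_j}$ in $L^{p_j}_{W_j}$, and
\[
\|\kappa_j(x,\cdot)\|_{L^{p_j'}(Q)}\le|Q|^{1/p_j'}\sum_k\|W_j(x)\av{\psi_kW_j^{-1}}_Q\|\le|Q|^{1/p_j'}\sum_{f\in\mc F_j}|W_j(x)\av f_Q|.
\]
Multiplying over $j$, we find on $Q$ that
\[
\Phi_Q\le|Q|^{m-1/p}\sum_{\vec f\in\mc F_1\times\cdots\times\mc F_m}|\W T_Q\vec f|.
\]
Every term of the sum has $L^p$ norm at most $[\vec W]_{\vec p}|Q|^{1/p}$.
\end{proof}

\begin{lemma}\label{lem:share}
Suppose $B<\infty$, and let $E\subseteq Q$ with $|E|\ge\frac12|Q|$.
\begin{enumerate}[(a)]
\item\label{it:a} For all $x_1,\ldots,x_m\in\R^d$, the functions $v_j:=\kappa_j(x_j,\cdot)$ satisfy
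\[
\prod_j\|v_j\|_{L^{p_j'}(Q)}\le2^mB\prod_j\|v_j\|_{L^{p_j'}(E)}.
\]
\item\label{it:b} If $v\ge0$ is measurable and $v(x)\le v(z)\prod_j\kappa_j(x,z)$ for all $x,z$, then
\[
\|v\|_{L^p(Q)}\le2^mB\|v\|_{L^p(E)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\frac1p+\sum_j\frac1{p_j'}=m$, H\"older's inequality in $L^{1/m}(E)$ shows that, for a constant $c\ge0$ and functions $h_0,\ldots,h_m\ge0$,
\begin{equation}\label{eq:holder}
c\le h_0h_1\cdots h_m\text{ on }E\quad\Longrightarrow\quad c|E|^m\le\|h_0\|_{L^p(E)}\prod_j\|h_j\|_{L^{p_j'}(E)}.
\end{equation}
For \ref{it:a}, the inequality $v_j(y)\le v_j(z)\kappa_j(z,y)$ gives
\[
\prod_j\|v_j\|_{L^{p_j'}(Q)}\le\Phi_Q(z)\prod_jv_j(z)\quad\text{for all }z.
\]
Apply \eqref{eq:holder} and $\|\Phi_Q\|_{L^p(E)}\le2^mB|E|^m$. For \ref{it:b}, \eqref{eq:holder} with $c=v(x)$ gives $v(x)|E|^m\le\|v\|_{L^p(E)}\Phi_Q(x)$. Take the $L^p(Q)$ norm in $x$.
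\end{proof}

\section{Matrix weighted bounds for sparse operators}\label{sec:sparse}

Given locally integrable $f_j:\R^d\to\C^{n_j}$ and a cube $Q$, write
\[
a_Q(x):=\prod_{j=1}^m\av{|W_j(x)f_j|}_Q=\prod_{j=1}^m\frac1{|Q|}\int_Q|W_j(x)f_j(y)|\dd y.
\]

\begin{theorem}\label{thm:sparse}
Let $\vec W\in A_{\vec p}$, let $\|f_j\|_{L^{p_j}_{W_j}}\le1$ for all $j$, and let $\mc S$ be nested and $\eta$-sparse. Then
\[
\Big(\sum_{Q\in\mc S}\|a_Q\|_{L^p(Q)}^p\Big)^{1/p}\lesssim[\vec W]_{\vec p}^{\alpha},\qquad
\Big\|\sum_{Q\in\mc S}a_Q\ind_Q\Big\|_{L^p}\lesssim[\vec W]_{\vec p}^{\alpha+(p-1)^+}.
\]
\end{theorem}

Both estimates come from the following scalar lemma. Its point is that the numbers $b_Q$ do not depend on $v$.

\begin{lemma}\label{lem:carleson}
Let $\mc S$ be a finite nested family, $1<q\le\infty$, and $1\le\gamma_Q<\infty$ for $Q\in\mc S$. Call $0\le v\in L^{q'}_{\mathrm{loc}}$ \emph{admissible} if
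\[
\|v\|_{L^{q'}(Q)}\le\gamma_Q\|v\|_{L^{q'}(E_Q)}\quad\text{for all }Q\in\mc S.
\]
For each $0\le g\in L^q$ there are numbers $b_Q\ge0$ with $\|b\|_{\ell^q(\mc S)}\le C_q\|g\|_{L^q}$ such that
\[
\int_Qvg\le\gamma_Q^{q'-1}\,b_Q\,\|v\|_{L^{q'}(Q)}\quad\text{for all }Q\in\mc S\text{ and all admissible }v.
\]
\end{lemma}

\begin{proof}
If $q=\infty$, take $b_Q=\|g\|_{L^\infty}$. Otherwise put $\delta_Q:=\gamma_Q^{-q'}$, and let $t_Q\ge0$ be the least number such that $\int_Qvg\le t_Q\|v\|_{L^{q'}(Q)}$ for all admissible $v$. It is at most $\|g\|_{L^q}$. For admissible $v$, split $Q$ into $E_Q$ and its children and use H\"older's inequality for sums:
\begin{align*}
\int_Qvg&\le\tfrac12\|v\|_{L^{q'}(E_Q)}\cdot2\|g\|_{L^q(E_Q)}+\sum_{R\in\ch(Q)}\|v\|_{L^{q'}(R)}\,t_R\\
&\le\Big(2^{-q'}\int_{E_Q}v^{q'}+\int_{Q\setminus E_Q}v^{q'}\Big)^{1/q'}\Big(2^q\int_{E_Q}g^q+\sum_{R\in\ch(Q)}t_R^q\Big)^{1/q}.
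\end{align*}
As $2^{-q'}\le\frac12$ and $\int_{E_Q}v^{q'}\ge\delta_Q\int_Qv^{q'}$, the first factor is at most $(1-\frac12\delta_Q)^{1/q'}\|v\|_{L^{q'}(Q)}$. Since $(1-s)^{1-q}\ge1+(q-1)s$ for $0\le s<1$, the definition of $t_Q$ gives
\[
t_Q^q+\frac{q-1}2\,\delta_Qt_Q^q\le2^q\int_{E_Q}g^q+\sum_{R\in\ch(Q)}t_R^q.
\]
Sum over $Q\in\mc S$. The sets $E_Q$ are disjoint and each cube has at most one parent, so the sum telescopes to
\[
\frac{q-1}2\sum_{Q\in\mc S}\delta_Qt_Q^q\le2^q\|g\|_{L^q}^q.
\]
Take $b_Q:=\delta_Q^{1/q}t_Q=\gamma_Q^{1-q'}t_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By monotone convergence and Lemma~\ref{lem:split}, we may assume that $\mc S$ is finite and that $|E_Q|\ge\frac12|Q|$ for all $Q\in\mc S$. By Proposition~\ref{prop:roudenko}, it suffices to prove the bounds with $B$ in place of $[\vec W]_{\vec p}$. Set
\[
g_j:=|W_jf_j|,\qquad\gamma_{j,Q}:=\sup_{x\in\R^d}\frac{\|\kappa_j(x,\cdot)\|_{L^{p_j'}(Q)}}{\|\kappa_j(x,\cdot)\|_{L^{p_j'}(E_Q)}}\ge1.
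\]
Lemma~\ref{lem:share}\ref{it:a} says that $\prod_j\gamma_{j,Q}\le2^mB$. Apply Lemma~\ref{lem:carleson} with $q=p_j$, $g=g_j$, and $\gamma_Q=\gamma_{j,Q}$ to obtain sequences $b_j$ with $\|b_j\|_{\ell^{p_j}}\lesssim1$. Every $\kappa_j(x,\cdot)$ is admissible, so
\[
a_Q(x)\le|Q|^{-m}\prod_j\int_Q\kappa_j(x,y)g_j(y)\dd y\le|Q|^{-m}\Phi_Q(x)\prod_j\gamma_{j,Q}^{p_j'-1}b_{j,Q}.
\]
Since $\prod_j\gamma_{j,Q}^{p_j'-1}\le(2^mB)^{\alpha-1}$, it follows that $\|a_Q\|_{L^p(Q)}\lesssim B^\alpha\prod_jb_{j,Q}$. H\"older's inequality for sums now gives the first estimate. If $p\le1$, the second follows because $(\sum a_Q\ind_Q)^p\le\sum a_Q^p\ind_Q$.

Let $p>1$ and $g\ge0$ with $\|g\|_{L^{p'}}\le1$. Each $a_Q$ satisfies the hypothesis of Lemma~\ref{lem:share}\ref{it:b}. It also lies in $L^p_{\mathrm{loc}}$, being at most a constant multiple of $\Phi_P$ for every cube $P\supseteq Q$. Hence all $a_Q$ are admissible in Lemma~\ref{lem:carleson} with $q=p'$ and the constant choice $\gamma=2^mB$. This gives $b$ with $\|b\|_{\ell^{p'}}\lesssim1$ and
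\[
\sum_{Q\in\mc S}\int_Qa_Qg\le(2^mB)^{p-1}\sum_{Q\in\mc S}b_Q\|a_Q\|_{L^p(Q)}\lesssim B^{p-1+\alpha},
\]
by the first estimate. Duality completes the proof.
\end{proof}

\section{Sparse domination}\label{sec:dom}

Let $\mc M\vec f(x):=\sup_{P\ni x}a_P(x)$, the supremum being over all cubes containing $x$. This is the multilinear Christ--Goldberg maximal operator.

\begin{theorem}\label{thm:domination}
Let $T$ be an $m$-linear Calder\'on--Zygmund operator, and let $f_1,\ldots,f_m$ be integrable and supported in a cube $Q_0$. There is a $\frac12$-sparse family $\mc S\subseteq\mc D(Q_0)$ such that, a.e.\ on $Q_0$,
\[
\mc M\vec f\lesssim\sup_{Q\in\mc S}a_{3Q}\ind_Q,\qquad|\W\widetilde T\vec f|\lesssim\sum_{Q\in\mc S}a_{3Q}\ind_Q.
\]
\end{theorem}

\begin{proof}
Write $\mc M_Q:=\mc M(\vec f\ind_{3Q})$ and $\mc T_Q:=|\W\widetilde T(\vec f\ind_{3Q})|$. It suffices to select in each cube $Q$ disjoint cubes $R\in\mc D(Q)$, of total measure at most $\frac12|Q|$, such that
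\begin{equation}\label{eq:step}
\mc M_Q\le\max\Big\{Ca_{3Q},\sum_R\mc M_R\ind_R\Big\},\qquad\mc T_Q\le Ca_{3Q}+\sum_R\mc T_R\ind_R
\end{equation}
a.e.\ on $Q$, with $C\lesssim1$. Indeed, starting from $Q_0$ and repeating the selection produces a $\frac12$-sparse family whose $i$-th generation has measure at most $2^{-i}|Q_0|$. So almost every point lies in finitely many of its cubes, and iterating \eqref{eq:step} proves the theorem.

\emph{Selection.} Lemma~\ref{lem:auerbach} with $r=1$ on $3Q$ gives scalar functions $\varphi_{j,k}$ supported in $3Q$ and vectors $u_{j,k}=\av{\psi_{j,k}f_j}_{3Q}$ such that
\begin{equation}\label{eq:decomp}
f_j\ind_{3Q}=\sum_{k=1}^{n_j}\varphi_{j,k}u_{j,k},\qquad\|\varphi_{j,k}\|_{L^1}\le|3Q|,\qquad|W_j(x)u_{j,k}|\le\av{|W_j(x)f_j|}_{3Q}
\end{equation}
for all $x$. Put $H:=\sum_{j,k}|\varphi_{j,k}|$ and $\vec\varphi_{\vec k}:=(\varphi_{1,k_1},\ldots,\varphi_{m,k_m})$. By \eqref{eq:weak} and the weak type $(1,1)$ of $M$, there is a $\lambda\lesssim1$ for which
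\[
\Omega:=\Big\{x\in Q:MH(x)+\sum_{\vec k}|T\vec\varphi_{\vec k}(x)|>\lambda\Big\}
\]
has measure at most $2^{-d-2}|Q|$. Select the maximal $R\in\mc D(Q)$ with $|R\cap\Omega|>2^{-d-1}|R|$. These cubes cover $\Omega$ up to a null set and have total measure at most $\frac12|Q|$. By maximality, $|R\setminus\Omega|\ge\frac12|R|$. In particular,
\begin{equation}\label{eq:avg}
\av H_P\le\lambda\quad\text{for every cube $P$ that contains a selected cube.}
\end{equation}

\emph{The maximal operator.} Let $x\in Q$ and $P\ni x$. If $x\notin\Omega$, then $\av H_P\le\lambda$. If $x\in R$ and $P\not\subseteq3R$, then $3P\supseteq R$, so $\av H_P\le3^d\lambda$ by \eqref{eq:avg}. In both cases \eqref{eq:decomp} yields
\[
\prod_j\av{|W_j(x)f_j|\ind_{3Q}}_P\le(3^d\lambda)^ma_{3Q}(x).
\]
For $x\in R$, the cubes $P\subseteq3R$ contribute at most $\mc M_R(x)$. This proves the first part of \eqref{eq:step}.

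\emph{The singular integral.} We claim that for each $\vec\varphi=\vec\varphi_{\vec k}$ the scalar function
\[
D=D_{\vec k}:=T\vec\varphi-\sum_R\ind_RT(\vec\varphi\ind_{3R})
\]
satisfies $|D|\lesssim1$ a.e.\ on $Q$. Outside the selected cubes we have $|D|\le\lambda$ a.e.

Fix a selected $R$ and write $R_i:=3^iR$. If $x,z\in R$ and $\vec y\in R_{i+1}^m\setminus R_i^m$ with $i\ge1$, then some $y_j$ has distance at least $3^{i-1}\ell(R)$ from $R$. Hence
\[
|K(x,\vec y)-K(z,\vec y)|\lesssim\varepsilon_i|R_{i+1}|^{-m},
\]
where $\varepsilon_i=\omega(3^{1-i}\sqrt d)$ by smoothness if $3^{i-1}\ge2\sqrt d$, and $\varepsilon_i=1$ by size otherwise. The $\varepsilon_i$ are summable by the Dini condition. So \eqref{eq:tail} and \eqref{eq:avg} give
\[
|D(x)-D(z)|\lesssim\sum_{i\ge1}\varepsilon_i\av H_{R_{i+1}}^m\lesssim1\quad\text{for a.e. }x,z\in R.
\]
Moreover, \eqref{eq:weak} and \eqref{eq:avg} show that $|T(\vec\varphi\ind_{3R})|\lesssim1$ outside a set of measure $\frac14|R|$, while $|T\vec\varphi|\le\lambda$ on at least half of $R$. Thus $|D(z)|\lesssim1$ for $z$ in a subset of $R$ of positive measure, and the claim follows.

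Finally, as $3R\subseteq3Q$, multilinearity gives
\[
\widetilde T(\vec f\ind_{3Q})-\sum_R\ind_R\widetilde T(\vec f\ind_{3R})=\sum_{\vec k}D_{\vec k}\bigotimes_ju_{j,k_j}.
\]
Applying $\W(x)$ and the last inequality in \eqref{eq:decomp} proves the second part of \eqref{eq:step}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\|f_j\|_{L^{p_j}_{W_j}}\le1$, and suppose first that the $f_j$ are supported in a cube $Q_0$. The triples of the cubes from Theorem~\ref{thm:domination} form a $\frac1{2\cdot3^d}$-sparse family, which splits into $3^d$ nested ones. Apply Theorem~\ref{thm:sparse} to these, bounding the supremum by the $\ell^p$ sum, and let $Q_0$ increase to $\R^d$. We obtain
\begin{equation}\label{eq:main}
\|\mc M\vec f\|_{L^p}\lesssim[\vec W]_{\vec p}^\alpha,\qquad\|\widetilde T\vec f\|_{L^p_{\W}}\lesssim[\vec W]_{\vec p}^{\alpha+(p-1)^+}.
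\end{equation}
For the first bound we take $T=0$, so its constant does not involve $T$.

The first bound extends to all $\vec f$ by monotone convergence, and the second by density if all $p_j$ are finite. In general, let $P_i:=3^i[-1,1)^d$. By \eqref{eq:tail} and the size condition,
\[
\big|\W\big(\widetilde T(\vec f\ind_{P_{i+1}})-\widetilde T(\vec f\ind_{P_i})\big)\big|\lesssim a_{P_{i+1}}\quad\text{a.e. on }P_{i-1},
\]
and $\sum_{i\ge0}a_{P_i}\ind_{P_i}<\infty$ a.e.\ by Theorem~\ref{thm:sparse}. So $\widetilde T\vec f:=\lim_i\widetilde T(\vec f\ind_{P_i})$ exists a.e., and it satisfies \eqref{eq:main} by Fatou's lemma.

Now let $F_j$ be set-valued. Put $g_j:=|W_jF_j|$ and $f_{j,l}:=g_jW_j^{-1}e_l$, so that $|W_jf_{j,l}|=g_j$. Every selection $s$ of $F_j$ satisfies
\[
|W_j(x)s(y)|\le\kappa_j(x,y)g_j(y)\le\sum_l|W_j(x)f_{j,l}(y)|.
\]
Passing to a closed convex hull does not increase the supremum of a norm, so
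\[
|\W M^{\mc K}\vec F|\le\sum_{l_1,\ldots,l_m}\mc M(f_{1,l_1},\ldots,f_{m,l_m}).
\]
The bound for $M^{\mc K}$ follows from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B}, \ref{it:3} implies \ref{it:1} and \ref{it:2}. Since $T_Q\vec f(x)\in M^{\mc K}\vec f(x)$, \ref{it:2} implies \ref{it:3}.

Assume \ref{it:1}. Let $\theta_Q$ be the translates and dilates of one smooth function, with $\ind_Q\le\theta_Q\le\ind_{2Q}$, and define
\[
S_Q\vec h:=\theta_Q\prod_j\frac1{|Q|}\int\theta_Qh_j.
\]
By H\"older's inequality, $S_Q:(L^{2m})^m\to L^2$ uniformly in $Q$. The kernel of $S_Q$ is supported where $\rho\lesssim\ell(Q)$, so it is $O(\rho^{-md})$ and its gradient is $O(\rho^{-md-1})$, uniformly in $Q$. Hence, with $\mc Q$ the set of all cubes, $S_c:=\sum_Qc_QS_Q$ is a Calder\'on--Zygmund operator with $\omega(t)=t$ for every $c\in\ell^1(\mc Q)$.

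Let $\nu(c)$ be the norm of $\widetilde S_c:L^{\vec p}_{\vec W}\to L^p_{\W}$ on bounded, compactly supported inputs. It is finite by \ref{it:1}, it is homogeneous, and $\nu(c+c')\lesssim\nu(c)+\nu(c')$. For such inputs, convergence of $c$ in $\ell^1$ implies uniform convergence of $\widetilde S_c\vec f$, so $\nu$ is lower semicontinuous by Fatou's lemma. By Baire's theorem, one of the closed sets $\{\nu\le t\}$, $t=1,2,\ldots$, contains a ball. Therefore $\nu$ is bounded on the unit ball, and in particular the $\widetilde S_Q$ are uniformly bounded.

As $T_Q\vec f=\ind_Q\widetilde S_Q(\vec f\ind_Q)$, the $T_Q$ are uniformly bounded on bounded inputs. Applying this to $f_j\ind_{\{|f_j|\le t\}}$ and letting $t\to\infty$ gives \ref{it:3}.
\end{proof}

\appendix

\section{Two refinements}

\subsection{Fujii--Wilson bounds}
Let $[v]_{\mathrm{FW}}:=\sup_Qv(Q)^{-1}\int_QM^{\mc D(Q)}v$, with $M^{\mc D(Q)}$ the dyadic maximal operator on $Q$, and set
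\[
\beta_0:=\sup_{u\ne0}\big[|\W u|^p\big]_{\mathrm{FW}},\qquad\beta_j:=\sup_{u\ne0}\big[|W_j^{-1}u|^{p_j'}\big]_{\mathrm{FW}}.
\]
The mixed bounds of \cite[Theorems B and C]{KN24} read
\[
\|M^{\mc K}\|\lesssim[\vec W]_{\vec p}\prod_{j=1}^m\beta_j^{1/p_j},\qquad\|\widetilde T\|\lesssim[\vec W]_{\vec p}\,\beta_0^{(1-1/p)^+}\prod_{j=1}^m\beta_j^{1/p_j}.
\]
They also follow from Lemma~\ref{lem:carleson}. If $\mc S$ is a finite $\eta$-sparse subset of a dyadic lattice and $Q\in\mc S$, then $\sum_{R\in\mc S,\,R\subseteq Q}v(R)\le\eta^{-1}[v]_{\mathrm{FW}}v(Q)$. Taking adjoints shows that $\kappa_j(x,\cdot)$ is comparable to $\sum_l|W_j(\cdot)^{-1}W_j(x)e_l|$. By Lemma~\ref{lem:auerbach}, each $a_P$ is comparable to a sum of $\prod_jn_j$ functions of the form $|\W u|$.

So Lemma~\ref{lem:split} applies to all the measures $\kappa_j(x,y)^{p_j'}\dd y$ with one $N\lesssim\beta_j$, and to all the measures $a_P(y)^p\dd y$ with one $N\lesssim\beta_0$. Lemma~\ref{lem:carleson} with $\gamma_Q=2$, applied to each of the $N$ subfamilies, gives a sequence on $\mc S$ with $\|b\|_{\ell^q}\lesssim N^{1/q}\|g\|_{L^q}$. Using these sequences in the proof of Theorem~\ref{thm:sparse} yields the mixed bounds.

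\subsection{One operator suffices}
It is shown in \cite{KN24} that a single Riesz transform already forces \ref{it:3}. Here is a short argument, combining a factorization used there with Janson's Fourier series device \cite{Ja78}. Let $T$ have the kernel
\[
K(x,\vec y)=\sum_j(x^1-y_j^1)\Big(\sum_j|x-y_j|^2\Big)^{-(md+1)/2},
\]
suppose that $\widetilde T$ is bounded, and let $Q':=Q\pm2\ell(Q)e_1$. Near the closure of $Q'\times Q^m$, the kernel is smooth and non-zero. Expanding a smooth cutoff of $1/K$ in a Fourier series gives
\[
|Q|^{-m}=K(x,\vec y)\sum_ic_i\chi_{i,0}(x)\prod_j\chi_{i,j}(y_j)\quad\text{on }Q'\times Q^m.
\]
The $\chi_{i,j}$ are unimodular, and the $c_i$ decay rapidly and, by scaling, do not depend on $Q$. Therefore, first for bounded $f_j$ and then for all $f_j$ by truncation,
\begin{equation}\label{eq:shift}
\Big\|\ind_{Q'}\bigotimes_j\av{f_j}_Q\Big\|_{L^p_{\W}}\lesssim\|\widetilde T\|\prod_j\|f_j\|_{L^{p_j}_{W_j}}.
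\end{equation}

Given $\vec f$ with all $u_j:=\av{f_j}_Q\ne0$, put $w_j:=|W_ju_j|$, $w:=\prod_jw_j$, and $h_j:=\ind_{Q'}w^{p/p_j}/w_j$. Then $\prod_jh_j=1$ on $Q'$, so $\prod_j\av{h_j}_{Q'}\ge1$ by H\"older's inequality. Also $\prod_j\|h_ju_j\|_{L^{p_j}_{W_j}}=\|w\|_{L^p(Q')}$, which is the left-hand side of \eqref{eq:shift}. Apply \eqref{eq:shift} to the $h_ju_j$ with $Q$ and $Q'$ interchanged, and then to $\vec f$:
\[
\|T_Q\vec f\|_{L^p_{\W}}=\|w\|_{L^p(Q)}\lesssim\|\widetilde T\|\,\|w\|_{L^p(Q')}\lesssim\|\widetilde T\|^2\prod_j\|f_j\|_{L^{p_j}_{W_j}}.
\]
Thus $[\vec W]_{\vec p}\lesssim\|\widetilde T\|^2$.

\end{document}
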